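\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Complete Correspondence Between the Eigenstates of Calogero-Sutherland
Models With Coulomb-like and Oscillator Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an explicit one-to-one correspondence between all eigenstates of
the $N$-body Calogero-Sutherland model with a Coulomb-like potential and those
of a $B_N$ Calogero oscillator taken with two boundary conditions. The two
models have the same particle number and two-body coupling, and the
correspondence respects $SU(1,1)$ and every degeneracy. For arbitrary root
systems we find when such a mapping of all states exists. We then settle the
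question, left open by Ghosh and Khare, of whether the models are related by a
coordinate transformation. For $N\geq3$ they are not, even locally, with an
arbitrary multiplier and any number of oscillator particles. For general
potentials, a transformation needs at least $2(N-1)$ oscillator coordinates,
and this number suffices only for $N=2,3,5,9$. With more coordinates we give an
explicit transformation for every $N$.
\end{abstract}

\maketitle

\section{Introduction}

The rational Calogero-Sutherland model (CSM) is exactly solvable when its
particles are held together by an oscillator potential \cite{cs}, and also when
they are held by a Coulomb-like potential \cite{khare}. Ghosh and Khare
\cite{gk} related the two problems through their common $SU(1,1)$ algebra,
pairing the Coulomb-like model of $N$ particles with an oscillator model of the
same type having $N'=2(N-1)$ particles. They left two questions open. First,
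their identification of states concerns the $SU(1,1)$ orbit of the ground
state, and does not treat degeneracies. Second, they could not decide whether a
coordinate transformation implements the mapping for the Calogero interaction.

Each model is now well understood separately. Both state spaces were decomposed
under $SU(1,1)$, for every root system, by Ben Sa\"id, Kobayashi and \O rsted
\cite{bko}. The angular degeneracies are given in \cite{flp}. The hidden
symmetry of the Coulomb-like model was found in \cite{hln}, and its dynamical
algebra and multiplets in \cite{hak}. The coordinate transformations known to
us are more limited. In the plane, the Levi-Civita map applies to any angular
potential \cite{pw}. Its quadratic analogues for $N=3,5,9$ \cite{ks} take the
Calogero interaction into one of a different form \cite{gk}.

Our purpose is to answer both questions. We show that the two models of the
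same type are never equivalent, although all Coulomb-like states can be
embedded in the oscillator as soon as $N'\geq N$. An exact equivalence appears
when the type is changed: the usual $N$-body Coulomb-like model corresponds,
state by state, to an $N$-body oscillator of type $B_N$. We also prove that for
$N\geq3$ no coordinate transformation relates a Calogero oscillator to any
Coulomb-like problem. This follows from a rigidity property of the oscillator:
the only variables that can be eliminated from it are the centre of mass and
the full set of relative angles, possibly followed by further reduction.

The paper is arranged as follows. Sections II.A and II.B collect the known
structure of the two problems, and Sec. II.C establishes the mapping. In
Sec. III we determine the admissible dimensions of a coordinate transformation,
prove the non-existence result, and construct a transformation for every $N$
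with a non-Calogero oscillator. Section IV treats particles in higher
dimensions, and Sec. V contains a summary and open problems. The rigidity
property is proved in Appendix A, using a lemma on root systems from
Appendix B.

\section{The mapping}

\subsection{States of the Coulomb-like problem}

Let $N\geq2$, $Z>0$, $\hbar=m=1$ and
\be
H_C=-\tfrac12\Delta_x+V(x)-\frac{Z}{|x|},\qquad x\in\R^N ,
\ee
with $V$ homogeneous of degree $-2$. The $SU(1,1)$ generators of \cite{gk} are
fixed by
\be
k_1+k_3=|x|,\qquad k_1-k_3=|x|(\Delta_x-2V),\qquad k_2=-i[k_3,k_1].
\label{kc}
\ee
If $k_3\phi=\nu\phi$, then $\psi(x)=\phi(Zx/\nu)$ solves $H_C\psi=E\psi$ with
$E=-Z^2/2\nu^2$, and conversely. We may therefore work with the eigenfunctions
of $k_3$.

For a reduced root system $R\subset\R^N$ with reflection group $W$, the CSM
potential is
\be
V(x)=\sum_{\alpha\in R_+}
\frac{\lambda_\alpha(\lambda_\alpha-1)|\alpha|^2}{2(\alpha\cdot x)^2},
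\label{pot}
\ee
where the $\lambda_\alpha\geq0$ are $W$-invariant. The roots need not span
$\R^N$. Wave functions live on the Weyl chamber and behave at its walls like
$\Theta=\prod_{R_+}(\alpha\cdot x)^{\lambda_\alpha}$. We put
$\gamma=\sum_{R_+}\lambda_\alpha$ and
\be
L=\Theta^{-1}(\Delta_x-2V)\Theta
=\Delta_x+2\sum_{\alpha\in R_+}\frac{\lambda_\alpha}{\alpha\cdot x}\,
\alpha\cdot\nabla .
\ee

We use two standard facts. First \cite{hum}, the $W$-invariant polynomials are
freely generated by $|x|^2$ and $N-1$ further homogeneous polynomials. Let
$\cD$ be the list of degrees of the latter, with repetitions. For $N$ particles,
\be
\begin{array}{ll}
A_{N-1}: & \cD=\{1,3,4,\dots,N\},\\
B_N: & \cD=\{4,6,\dots,2N\},\\
D_N\ (N\geq3):\quad & \cD=\{4,6,\dots,2N-2,\,N\}.
\end{array}
\label{deg}
\ee
The $C_N$ and $BC_N$ potentials have the same form as that of $B_N$.

Second \cite{dx}, let $\cH_l$ be the space of invariant homogeneous polynomials
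$h$ of degree $l$ with $Lh=0$. Each invariant homogeneous polynomial $P$ of
degree $l$ is congruent modulo $|x|^2$ to exactly one element of $\cH_l$, namely
\be
[P]=\sum_{0\leq k\leq l/2}
\frac{(-1)^k|x|^{2k}L^kP}{4^k\,k!\,\prod_{i=1}^k(l+\gamma+N/2-1-i)} .
\label{proj}
\ee
The spaces $\cH_l$ are mutually orthogonal, and together complete, on the part
of the unit sphere in the chamber, with weight $\Theta^2$. The dimensions
$m_l=\dim\cH_l$ are thus given by (see also \cite{flp})
\be
\sum_l m_lt^l=\prod_{d\in\cD}(1-t^d)^{-1}.
\label{gen}
\ee

Take a function $\Theta\,h\,F(u)$ with $h\in\cH_l$ and $u=|x|$. The generators
act only on $F$:
\be
k_1+k_3=u,\qquad k_1-k_3=u\,\partial_u^2+2j\,\partial_u ,
\label{rad}
\ee
where $j=l+\gamma+(N-1)/2$. They are Hermitian for the measure $dx/|x|$, whose
radial part here is $u^{2j-1}du$. The Laguerre functions
\be
F_n(u)=e^{-u}L_n^{2j-1}(2u),\qquad k_3=n+j,\qquad n=0,1,\dots
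\label{lag}
\ee
are complete for this measure and carry the irreducible representation of
lowest weight $j$. The functions $\Theta hF_n$ give all the bound states
\cite{bko,hak}.

\subsection{States of the oscillator problem}

Primes will denote oscillator quantities. For $y\in\R^{N'}$,
\be
H_{sho}=-\tfrac12\Delta_y+V'(y)+\tfrac12|y|^2=2k_3,\qquad
k_1+k_3=\tfrac12|y|^2 .
\ee
Let $V'$ be of the form (\ref{pot}) for a root system $R'$. On a function
$\Theta'h'F(u)$ with $h'\in\cH'_{l'}$ and $u=|y|^2/2$, the generators again
take the form (\ref{rad}), with $j$ replaced by
\be
j'=\tfrac12\left(l'+\gamma'+N'/2\right).
\label{jp}
\ee
The radial part of $dy$ is a constant times $u^{2j'-1}du$. The functions
$\Theta'h'F_n$ form a complete set of eigenstates, with energies $e=2(n+j')$.

\subsection{The relationship}

By a \emph{complete mapping} we mean an injective linear map from the span of
all the functions $\Theta hF_n$ to the span of the functions $\Theta'h'F_n$
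which commutes with $k_1,k_2,k_3$. It sends a Coulomb-like state of energy $E$
to an oscillator state of energy $e$, where $E=-2Z^2/e^2$.

Such a map takes a lowest weight vector $\Theta he^{-u}$ to a lowest weight
vector of the same weight. Now $j'=j$ means
\be
l'=2l+\delta,\qquad \delta=2\gamma+N-1-\gamma'-N'/2 .
\ee
The map also commutes with multiplication by $u$. It must therefore be
\be
\Theta\,h\,F(|x|)\ \longmapsto\ \Theta'\,(M_lh)\,F(|y|^2/2),\qquad h\in\cH_l ,
\label{map}
\ee
with injective linear maps $M_l:\cH_l\to\cH'_{2l+\delta}$. Conversely, by
(\ref{rad}), any such family defines a complete mapping.

The $M_l$ can all be chosen so that the mapping is onto precisely when
\[
t^\delta\prod_{d\in\cD}(1-t^{2d})^{-1}=\prod_{d\in\cD'}(1-t^{d})^{-1}.
\]
A product of this kind determines its list of degrees, as one sees by
cancelling the lowest one repeatedly. Since $m_0=1$, we have shown the
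following.

\medskip\noindent\textbf{Theorem 1.} \emph{A complete mapping exists if and
only if $\delta$ is a non-negative integer and $m_l\leq m'_{2l+\delta}$ for all
$l$. One that is onto exists if and only if $\delta=0$ and $\cD'=2\cD$.}
\medskip

Give $\cH_l$ and $\cH'_{l'}$ the norms of the corresponding lowest weight
vectors. Replacing $M_l$ by $M_l(M_l^\dagger M_l)^{-1/2}$ then makes
(\ref{map}) an isometry from $L^2(dx/|x|)$ to $L^2(dy)$. Since $F$ in
(\ref{map}) is arbitrary, the scattering states are covered too. For any real
$E$, a partial wave with $H_C\psi=E\psi$ goes to a solution of
\be
\left(-\tfrac12\Delta_y+V'-E|y|^2\right)\Psi=2Z\,\Psi .
\ee
We now apply these results in three cases.

(a) Let both models belong to the same family in (\ref{deg}). Then \emph{a
complete mapping exists if and only if $N'\geq N$ and $\delta$ is a sum of
elements of $\cD'$}, repetitions and the empty sum being allowed.

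To see necessity, note that $\sum_{l\leq M}m_l$ grows like $M^{N-1}$ and
$\sum_{l\leq 2M+\delta}m'_l$ like $M^{N'-1}$, and that $m'_\delta\geq m_0=1$.
For sufficiency, assign to each $d\in\cD$ its own entry $d'\in\cD'$ dividing
$2d$. One can take $d'=d$, except for the last entry of $D_N$ when $N'>N$,
where one takes $d'=2N$. In a monomial in the generators, replace the generator
of degree $d$ by the power $2d/d'$ of its partner, and multiply by a fixed
monomial of degree $\delta$. This is injective on monomials, so
$m_l\leq m'_{2l+\delta}$.

The type $A$ values $N'=2(N-1)$, $\lambda'=N\lambda/(2N-3)$ of \cite{gk} give
$\delta=0$. That mapping therefore extends to all states, but $N'=N$ is already
enough.

(b) No complete mapping between two models in (\ref{deg}) is onto. If the
Coulomb-like model is of type $A$, then $2\in2\cD$, whereas $2\notin\cD'$.
Otherwise every entry of $2\cD$ is at least 6, whereas $\cD'$ contains 1 or 4.

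(c) This obstruction disappears when the states are sorted by a parity. Consider
\be
H_C=-\tfrac12\Delta_x+\sum_{i<j}\frac{\lambda(\lambda-1)}{(x_i-x_j)^2}
-\frac Z{|x|},
\label{HA}
\ee
which commutes with the reflection of the centre of mass coordinate
$X=N^{-1/2}\sum_ix_i$. We compare it with the $B_N$ oscillator
\be
H_{sho}=-\tfrac12\Delta_y+\tfrac12|y|^2
+\sum_{i<j}\left[\frac{\lambda(\lambda-1)}{(y_i-y_j)^2}
+\frac{\lambda(\lambda-1)}{(y_i+y_j)^2}\right]
+\frac12\Big(\frac1{N^2}-\frac14\Big)\sum_i\frac1{y_i^2}.
\label{HB}
\ee
The last coupling equals $\lambda_1(\lambda_1-1)/2$ for two non-negative
exponents,
\be
\lambda_1=\frac12+\frac{2\epsilon-1}{N},\qquad \epsilon=0,1 .
\ee
These are two boundary conditions at $y_i=0$ for the same Hamiltonian. We write
$\Theta'_\epsilon$ and $[\,\cdot\,]'_\epsilon$ for the corresponding wall factor
and projection (\ref{proj}).

Let $\mathcal T$ be the ring of translation invariant symmetric polynomials in
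$N$ variables. The ring of all symmetric polynomials is $\mathcal T[X]$, and
$|x|^2-X^2\in\mathcal T$. Dividing by $|x|^2$, which is monic and quadratic in
$X$, leaves a unique remainder in $\mathcal T\oplus X\mathcal T$. So the
polynomials $[X^\epsilon p]$, with $\epsilon=0,1$ and $p$ in a homogeneous basis
of $\mathcal T$, are a basis of $\bigoplus_l\cH_l$.

The $B_N$ invariants are the symmetric polynomials in $y_1^2,\dots,y_N^2$. In
these variables $|y|^2$ is linear, and division by it leaves a unique remainder
in $\mathcal T$. So for each $\epsilon$ the polynomials
$[p(y_1^2,\dots,y_N^2)]'_\epsilon$ are a basis of $\bigoplus_{l'}\cH'_{l'}$.

Finally, $\gamma=\lambda N(N-1)/2$ and $\gamma'=\lambda N(N-1)+\lambda_1N$.
If $p$ has degree $q$, then $l=q+\epsilon$ and $l'=2q$, which gives
\be
j=j'=q+\epsilon+\tfrac12(N-1)(1+\lambda N).
\ee
We thus obtain our first main result.

\medskip\noindent\textbf{Theorem 2.} \emph{For all $N\geq2$ and $\lambda\geq0$,
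the rule
\be
\Theta\,[X^\epsilon p(x)]\,F_n(|x|)\ \longleftrightarrow\
\Theta'_\epsilon\,[p(y_1^2,\dots,y_N^2)]'_\epsilon\,F_n(|y|^2/2),
\label{AB}
\ee
with $p\in\mathcal T$ homogeneous, is a bijection between the states of
(\ref{HA}) of centre of mass parity $(-1)^\epsilon$ and all the states of
(\ref{HB}) with boundary condition $\epsilon$. It commutes with $SU(1,1)$, the
energies obey $E=-2Z^2/e^2$, and it becomes unitary under the normalization
described after Theorem 1.}
\medskip

As a check, the level degeneracies of (\ref{HA}) are generated by
$(1-t)^{-2}\prod_{d=3}^N(1-t^d)^{-1}$. Those of the two oscillator sectors
together are generated by $(1+t)\prod_{d=1}^N(1-t^d)^{-1}$, which is the same
function. For $N=2$ the last term of (\ref{HB}) vanishes, and one recovers the
Levi-Civita pairing.

\section{Coordinate transformation}

Let $\Omega\subset\R^{N'}$ be any non-empty open set, however small. Let
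$f:\Omega\to\R^N\setminus\{0\}$ be smooth, and let $\mu$ be a smooth, nowhere
vanishing, possibly complex function on $\Omega$. We assume that $V'$ and
$V\circ f$ are regular there. We call $(f,\mu)$ a \emph{coordinate
transformation} if
\be
(T\phi)(y)=\mu(y)\,\phi(f(y))\quad\mbox{obeys}\quad H_{sho}\,T=2\,T\,k_3
\label{def}
\ee
on smooth functions, with $k_3$ as in (\ref{kc}). Comparing the coefficients of
the second, first and zeroth derivatives of $\phi$, this is equivalent to
\begin{align}
&\nabla f_i\cdot\nabla f_k=2|f|\,\delta_{ik},\label{c1}\\
&\nabla\cdot(\mu^2\nabla f_i)=0,\label{c2}\\
&|y|^2+2V'-\Delta\mu/\mu=2|f|\,\big(1+2V(f)\big).\label{c3}
\end{align}
The transformations sought in \cite{gk} are the special case $\mu=1$,
$|f|=|y|^2/2$. We assume neither of these, and $f$ need not be homogeneous or
polynomial.

\subsection{The number of coordinates}

A vector at $y$ is called horizontal if it lies in the span of the
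$\nabla f_i$, and vertical if it is orthogonal to them. Equation (\ref{c1})
says that $f$ is a Riemannian submersion onto an open set with the metric
\be
\frac{|dx|^2}{2|x|}=dw^2+\frac{w^2}4\,d\omega^2,\qquad w=\sqrt{2|x|},
\label{cone}
\ee
where $d\omega^2$ is the metric of the unit sphere. A plane tangent to a sphere
$w=\mathrm{const}$ has sectional curvature $(1-\frac14)/(w^2/4)=3/w^2$.

For horizontal fields $\xi,\eta$, let $A(\xi,\eta)$ be half the vertical part
of $[\xi,\eta]$. This is an antisymmetric tensor. O'Neill's formula \cite{on}
states that for orthonormal $\xi,\eta$ the sectional curvature of the base
exceeds that of the total space by $3|A(\xi,\eta)|^2$. Our total space is flat.
On the $(N-1)$-dimensional horizontal lift of the tangent space of the sphere
we therefore have
\be
(\xi\cdot\eta)^2+w^2|A(\xi,\eta)|^2=|\xi|^2|\eta|^2 .
\label{sq}
\ee
So $(\xi,\eta)\mapsto(\xi\cdot\eta,\,wA(\xi,\eta))$ is a bilinear map
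$\R^{N-1}\times\R^{N-1}\to\R^{N'-N+1}$ which multiplies norms. It is injective
in $\eta$ for fixed $\xi\neq0$, so $N'-N+1\geq N-1$. By Hurwitz's theorem
\cite{hur}, such a map $\R^n\times\R^n\to\R^n$ exists only for $n=1,2,4,8$.
This proves:

\medskip\noindent\textbf{Theorem 3.} \emph{Whatever $V$ and $V'$ are, a
coordinate transformation has $N'\geq2(N-1)$. Equality is possible only for
$N=2,3,5,9$.}
\medskip

These four cases are realized by the classical quadratic maps \cite{ks}. The
same list is familiar for quadratic maps and for fibrations of whole spheres
\cite{gg}. Theorem 3 shows that nothing is added by allowing local maps and
multipliers. In particular, the Clifford ansatz of \cite{gk} with $N'=2(N-1)$
is limited to these four values. The cases $N-1=16,32,\dots$ that are sometimes
quoted \cite{lav} do not occur.

\subsection{The Calogero interaction}

By a Calogero potential we now mean
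$\sum_{\alpha\in R_+}g_\alpha(\alpha\cdot y)^{-2}$, for a non-empty root system
$R$ and arbitrary $g_\alpha\neq0$. Let $V'$ be such a potential, and suppose
that
\be
R'\ \mbox{is irreducible of rank}\ r\geq2,\qquad N'=r\ \mbox{or}\ r+1 .
\label{hyp}
\ee
This covers the $A$, $B$, $C$, $BC$ and $D$ models with at least three
particles and non-zero two-body coupling. It also covers the exceptional and
non-crystallographic models. Let $S$ be the span of $R'$, $y_S$ the projection
of $y$ on $S$, and $\rho=|y_S|$. If $N'=r+1$, let $z$ be the coordinate
orthogonal to $S$.

In Appendix A we show that, on some non-empty open subset of $\Omega$, one of
the following holds:

(i) every vector of $S$ is horizontal;

(ii) $f$ depends only on $\rho$ and $z$.

\noindent In case (i) the horizontal space is the constant space $S$ or
$\R^{N'}$. Then $A=0$, and (\ref{sq}) forces $N=2$. In case (ii), $N\leq2$
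because $f$ is a submersion. So $N\geq3$ is impossible.

Now let $N=2$. In case (i), $r=2$ and we let $\zeta$ be a complex coordinate on
$S$. In case (ii), $N'=r+1$ and we let $\zeta=z+i\rho$. In both cases $f$ is a
local isometry from the $\zeta$ plane to the metric (\ref{cone}), and so is the
Levi-Civita map $\zeta\mapsto\zeta^2/2$. Local isometries of the plane are
rigid motions. Hence, up to an orthogonal transformation of $x$,
\be
f_1+if_2=\tfrac12(\zeta-c)^2
\ee
for a constant $c$.

Equation (\ref{c2}) now gives $\mu=\mu(z)$ in case (i), and
$\mu=\rho^{(1-r)/2}\chi(y_S/\rho)$ in case (ii). Equation (\ref{c3}) becomes
\be
2|\zeta-c|^2\,V(f)=|\zeta|^2-|\zeta-c|^2+
\begin{cases}2V'+C&\mbox{in case (i)},\\ C/\rho^2&\mbox{in case (ii)}.\end{cases}
\label{plane}
\ee
Here $C$ is at first a function of the eliminated variables. It is constant
because all the other terms depend only on $\zeta$.

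Suppose $V$ is a Calogero potential. Its root system is then of dihedral type
$I_2(p)$, with $p\geq1$ equally spaced mirrors. Since
$4/\sin^22\theta=1/\sin^2\theta+1/\cos^2\theta$, the left side of (\ref{plane})
is a Calogero potential with $2p$ equally spaced mirrors through $c$. Both
sides are rational functions on the plane, so they have the same poles. This
excludes case (ii), whose right side is singular on at most one line. In case
(i) it gives $c=0$ and $R'=I_2(2p)$. We have reached our second main result.

\medskip\noindent\textbf{Theorem 4.} \emph{Let $V'$ be a Calogero potential
satisfying (\ref{hyp}). For $N\geq3$ there is no coordinate transformation,
whatever $V$, $N'$ and the couplings may be. If $N=2$ and $V$ is also a
Calogero potential, a transformation requires $R=I_2(p)$ and $R'=I_2(2p)$, and
on an open set it is the Levi-Civita map.}
\medskip

For $N\geq3$, Theorem 3 gives $N'\geq4$, so (\ref{hyp}) includes every
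interacting one-dimensional CSM considered in \cite{gk}. The transformation
asked for there does not exist.

\subsection{A transformation for every $N$}

If we allow more coordinates and do not insist that $V'$ be a Calogero
potential, a transformation always exists. The map underlying our construction
is Radeschi's Clifford foliation \cite{rad}, which builds on \cite{fkm} and
whose leaf space is a hemisphere of curvature 4. We supply the multiplier that
turns it into a Coulomb-oscillator transformation.

Put $n=N-1$. Choose real, symmetric, traceless matrices
$\Gamma_1,\dots,\Gamma_n$ of size $N'\geq2n$ with
$\Gamma_a\Gamma_b+\Gamma_b\Gamma_a=2\delta_{ab}$. An example in terms of Pauli
matrices is $\Gamma_a=\sigma_3^{\otimes(a-1)}\otimes\sigma_1\otimes
1^{\otimes(n-a)}$. With $f_0=|y|^2/2$, define
\be
f_a=\tfrac12\,y\cdot\Gamma_ay\quad(1\leq a\leq n),\qquad
f_N=\Big(f_0^2-\sum_{a=1}^n f_a^2\Big)^{1/2},\qquad \mu=f_N^{-\kappa},
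\label{cl}
\ee
where $\kappa=(N'-2n)/4$. The vectors $\nabla f_a=\Gamma_ay$ are orthogonal and
have length $|y|$, so $f_N^2\geq0$ by Bessel's inequality. Moreover
\be
\Delta(f_N^2)=(N'+2-2n)|y|^2=(4\kappa+2)|y|^2 ,
\label{lap}
\ee
so the open set $\Omega=\{f_N>0\}$ is not empty.

Clearly $|f|=f_0$. From $f_N\nabla f_N=f_0\,y-\sum_af_a\Gamma_ay$ we find
$\nabla f_N\cdot\nabla f_a=0$ and $|\nabla f_N|^2=|y|^2$, which proves
(\ref{c1}). Next, $\Delta f_a=0$, and (\ref{lap}) gives
$\Delta f_N=2\kappa|y|^2/f_N$. This proves (\ref{c2}) and yields
$\Delta\mu/\mu=-\kappa(\kappa-1)|y|^2/f_N^2$. So (\ref{c3}) holds with
\be
V'(y)=|y|^2\left[V(f)-\frac{\kappa(\kappa-1)}{2f_N^2}\right].
\label{Vp}
\ee
Since $|f|=|y|^2/2$, the operator $T$ also intertwines $k_1+k_3$, and hence all
three generators.

Finally, let $\phi$ be smooth with compact support in the half-space $x_N>0$.
Then $\phi\circ f$ has compact support in $\Omega$, and (\ref{c1}), (\ref{c2})
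give
\[
0=\int\nabla\cdot\big(\mu^2\phi(f)\nabla f_i\big)\,dy
=\int(\partial_i\phi)(f)\,\mu^2|y|^2\,dy .
\]
The image under $f$ of the measure $\mu^2|y|^2dy$ thus has zero gradient, and
is a positive multiple of $dx$ on the half-space. We conclude:

\medskip\noindent\textbf{Theorem 5.} \emph{For every $N\geq2$ and every $V$
homogeneous of degree $-2$, Eq. (\ref{cl}) is a coordinate transformation from
the Coulomb-like problem on $x_N>0$ to the oscillator with the potential
(\ref{Vp}), which is also homogeneous of degree $-2$. It commutes with
$SU(1,1)$, and $\int|T\phi|^2dy=c_0\int|\phi|^2dx/|x|$ for a constant $c_0>0$.}
\medskip

For a CSM, take the $x_N$ axis along a simple root. The Weyl chamber then lies
in $x_N>0$, so every state is mapped. Also $V$ is even in $x_N$, so $V'$ is a
rational function of $y$.

\section{Higher dimensional generalization}

For $N$ particles in $D$ dimensions, the Coulomb-like Hamiltonian has the form
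studied above on $\R^{ND}$. Theorems 3 and 5 make no use of the detailed form
of $V$, so they apply with $N$ replaced by $ND$ and $N'$ by $N'D'$.

It follows that the relation $N'D'=2(ND-1)$ of \cite{gk} can be realized by a
coordinate transformation only if $ND=2,3,5$ or $9$. For $N,D\geq2$ this leaves
a single case, that of three particles in three dimensions.

With more coordinates, Theorem 5 gives a transformation for all $N$ and $D$. If
$V$ is translation invariant, as in the Calogero-Marchioro model, we take the
last coordinate to be a component of the centre of mass. Eigenfunctions can be
chosen even or odd in it, and are then determined by their values on the
half-space. Each normalizable one is mapped to a square integrable solution of
the oscillator equation. This requires no knowledge of the angular spectrum.
Theorem 4, however, uses the fact that the singularities lie on hyperplanes,
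and we do not claim it for $D'\geq2$.

\section{Summary}

We have extended the $SU(1,1)$ mapping between the Coulomb-like and oscillator
CSM to the whole state space, and found necessary and sufficient conditions for
this to be possible. The exact partner of the usual $N$-body Coulomb-like model
is the $N$-body oscillator (\ref{HB}) of type $B_N$, whose two boundary
conditions correspond to the two centre of mass parities. For $N\geq3$ no
coordinate transformation to a Calogero oscillator exists. Transformations to
other oscillators exist for every $N$, and they need more than $2(N-1)$
coordinates unless $N=2,3,5$ or $9$.

Two problems remain open. The matrices in Theorem 5 grow exponentially with
$N$, while the bound of Theorem 3 is linear, and we do not know the smallest
possible $N'$ in general. We also do not know how the higher conserved
quantities of the two models are related under (\ref{AB}).

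\appendix

\section{Rigidity of the Calogero oscillator}

In this Appendix we prove the alternative (i)/(ii) of Sec. III.B. Let
$f:\Omega\to\R^N$ be any smooth submersion on an open set that avoids the
mirrors. We call a function \emph{basic} if it is locally a function of $f$,
or equivalently if its gradient is horizontal. Let
\[
H=-\tfrac12\Delta+\sum_{\alpha\in R'_+}\frac{g_\alpha}{(\alpha\cdot y)^2}+U(y),
\]
where $U$ is a polynomial, all $g_\alpha\neq0$, and $R'$ satisfies (\ref{hyp}).

\medskip\noindent\textbf{Proposition.} \emph{Suppose that, for some smooth
nowhere vanishing $\mu$, the operator $\cL=\mu^{-1}H\mu$ takes basic functions
to basic functions. Then (i) or (ii) holds on a non-empty open subset of
$\Omega$.}
\medskip

The hypothesis follows from (\ref{def}). The argument is local, and we shrink
$\Omega$ whenever it is convenient.

\subsection{Transport along horizontal lines}

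For basic $\varphi$ and $\chi$, the functions
\begin{align*}
\nabla\varphi\cdot\nabla\chi
&=\varphi\cL\chi+\chi\cL\varphi-\cL(\varphi\chi)-\varphi\chi\,\cL1,\\
\mu^{-2}\nabla\cdot(\mu^2\nabla\varphi)&=2(\varphi\,\cL1-\cL\varphi)
\end{align*}
are basic. In particular, $\nabla f_i\cdot\nabla f_k$ is the inverse of a metric
on the image of $f$, for which $f$ is a Riemannian submersion. Given a unit
horizontal vector $\xi$ at a point $y_0$, there is therefore a real basic
function $s$ near $y_0$ with
\[
|\nabla s|=1,\qquad\nabla s(y_0)=\xi .
\]
It is the pull-back of the signed distance from a hypersurface normal to the
image of $\xi$.

For any such $s$, let $Q$ be its Hessian matrix. Then $Q\nabla s=0$, so the flow
of $\nabla s$ and its Jacobian matrix are, for small $t$,
\be
\Phi_t(y)=y+t\nabla s(y),\qquad J_t=1+tQ .
\ee
Since each $\nabla s\cdot\nabla f_i$ is basic, $f\circ\Phi_t$ solves an ordinary
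differential equation on the base. So composition with $\Phi_t$ preserves basic
functions. This has two consequences.

First, for real basic $\varphi$, the function
\be
|J_t^{-1}\nabla\varphi|^2=|\nabla(\varphi\circ\Phi_{-t})|^2\circ\Phi_t
\label{F1}
\ee
is basic. Identities of this kind are standard for metric foliations
\cite{gg}.

Second, by Liouville's formula, the logarithmic $t$-derivative of
$(\mu^2\circ\Phi_t)\det J_t$ equals
$[\mu^{-2}\nabla\cdot(\mu^2\nabla s)]\circ\Phi_t$, which is basic. Define
$\mu_t$ by $\mu_t\circ\Phi_t=\mu\,(\det J_t)^{-1/2}$. Then $\mu_t/\mu$ is basic,
and hence so is $G_t=(H\mu_t/\mu_t)\circ\Phi_t$. Using the chain rule
$(\nabla F)\circ\Phi_t=J_t^{-1}\nabla(F\circ\Phi_t)$ twice, we find
\be
G_t=\sum_{\alpha\in R'_+}\frac{g_\alpha}{(\alpha\cdot y)^2(1+t\,b_\alpha)^2}
+U(y+t\nabla s)+\frac{P(y,t)}{(\det J_t)^4},\qquad
b_\alpha=\frac{\alpha\cdot\nabla s}{\alpha\cdot y},
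\label{F2}
\ee
where $P$ is a polynomial in $t$.

Both $|J_t^{-1}\nabla\varphi|^2$ and $G_t$ are rational in $t$. At two nearby
points of a fibre of $f$, each takes equal values for all small $t$. Each is
therefore the same rational function of $t$ at the two points.

\subsection{Isolated poles}

\noindent\textbf{Lemma 1.} \emph{Suppose that, throughout an open set,
$b_\alpha$ is non-zero, differs from $b_\beta$ for every other positive root
$\beta$, and is not an eigenvalue of $Q$. Then $\alpha$ is horizontal there.}
\medskip

Under these assumptions exactly one term of (\ref{F2}) is singular at
$t=-1/b_\alpha$, so this point is a pole of $G_t$. The finite set of poles does
not change along a fibre. As $b_\alpha$ is continuous, it is basic. Its
gradient is
\be
\nabla b_\alpha=\frac{(Q-b_\alpha)\alpha}{\alpha\cdot y}.
\ee
We may thus use (\ref{F1}) with $\varphi=b_\alpha$, and evaluate its left side
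at $t=-1/b_\alpha$, which is constant on fibres. There
$J_t=-(Q-b_\alpha)/b_\alpha$ is invertible, and we find that
$b_\alpha^2|\alpha|^2/(\alpha\cdot y)^2$ is basic. Hence $\alpha\cdot y$ is
basic, which proves the lemma.

\subsection{The two cases}

Suppose first that some root $\alpha$ is horizontal on a non-empty open set.
Take $s=\alpha\cdot y/|\alpha|$, so that $Q=0$ and
$b_\beta=\alpha\cdot\beta/(|\alpha|\,\beta\cdot y)$. If
$\alpha\cdot\beta\neq0$, Lemma 1 applies to $\beta$ away from finitely many
hyperplanes. By continuity, $\beta$ is horizontal on the whole open set. In an
irreducible system any two roots are joined by a chain of non-orthogonal roots.
So all roots are horizontal, which is (i).

Suppose now that no root is horizontal on any non-empty open set. Let
$v_\alpha$ be the horizontal projection of $\alpha/(\alpha\cdot y)$, so that
$b_\alpha=v_\alpha\cdot\nabla s$. After shrinking $\Omega$, any two of the
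$v_\alpha$ agree either everywhere or nowhere. This divides $R'_+$ into classes
$K$ of roots with equal $v_\alpha$.

Choose a unit horizontal $\xi$ at some point which has distinct scalar products
with the distinct $v_\alpha$, and take a corresponding $s$. Write $b_K$ for the
common value of $b_\alpha$ on $K$. After shrinking again, the $b_K$ are
distinct at every point, and each vanishes either everywhere or nowhere.

Let $S_K$ be the span of $K$. For a fixed $\sigma\in S_K$ we have the first of
the following identities, and the second is its gradient:
\be
\sigma\cdot\nabla s=b_K\,\sigma\cdot y,\qquad
Q\sigma=b_K\,\sigma+(\sigma\cdot y)\nabla b_K .
\label{cls}
\ee
By the first identity, the spans of different classes meet only in zero. In
particular $K=R'_+\cap S_K$.

We claim that every $b_K$ is an eigenvalue of $Q$ on the orthogonal complement
of $\nabla s$. There are three possibilities.

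(a) $K$ has at least two roots. Then $\dim S_K\geq2$. By (\ref{cls}), every
non-zero vector of $S_K\cap y^\perp$ is an eigenvector orthogonal to
$\nabla s$.

(b) $K=\{\alpha\}$ and $b_K\equiv0$. Then (\ref{cls}) gives $Q\alpha=0$ and
$\alpha\cdot\nabla s=0$.

(c) $K=\{\alpha\}$ and $b_K\neq0$. The set where $b_K$ is not an eigenvalue of
$Q$ is open, and so it is empty by Lemma 1. The eigenvector is orthogonal to
$\nabla s$ because $Q$ is symmetric and $Q\nabla s=0$.

This proves the claim. Since the $b_K$ are distinct,
\be
\mbox{the number of classes is at most}\ N'-1\leq r .
\label{count}
\ee

Next, let $K\neq K'$ both have at least two roots. By (a) and the symmetry of
$Q$, the spaces $S_K\cap y^\perp$ and $S_{K'}\cap y^\perp$ are orthogonal for
every $y\in\Omega$. Because $S_K\cap S_{K'}=0$, the projections of $y$ on $S_K$
and $S_{K'}$ can be varied independently over open sets. As they vary, the
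hyperplanes $S_K\cap y^\perp$ span $S_K$, and likewise for $K'$. Hence
$S_K\perp S_{K'}$.

If there were two or more classes, Lemma 2 of Appendix B would now give at
least $r+1$ of them, contradicting (\ref{count}). So all the $v_\alpha$ equal
a single field $v$. For every horizontal $\xi$ and every $\sigma\in S$ we then
have $\sigma\cdot\xi=(v\cdot\xi)\,\sigma\cdot y$, that is,
$\xi_S=(v\cdot\xi)\,y_S$. Each $\nabla f_i$ is therefore a combination of
$\nabla\rho$ and $\nabla z$, which is (ii). This proves the Proposition.

\section{A lemma on root systems}

Here we supply the counting argument used above.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $R$ be irreducible of rank
$r\geq2$. Let $R_+$ be divided into at least two classes, each consisting of
all the positive roots in its span. Suppose that the classes with more than one
element are mutually orthogonal. Then there are at least $r+1$ classes.}
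\medskip

Let $R_0$ consist of the roots in classes with more than one element, together
with their negatives, and let $R_1=R\setminus R_0$. The set $R_1$ is not empty,
since otherwise $R$ would be reducible.

The reflection in a root of $R_0$ preserves the span of that root's class and
fixes the other classes in $R_0$. It therefore preserves $R_0$, and hence
$R_1$. The reflection in a root of $R_1$ preserves the span of $R_1$, because
that span contains the root. So the span of $R_1$ is invariant under the
reflection group. By irreducibility it has dimension $r$, and there are at
least $r$ one-element classes.

If there is also a larger class, we are done. If not, the number of classes is
$|R_+|$. This exceeds $r$, since an irreducible system of rank at least two has
a positive root that is not simple.

\begin{thebibliography}{99}

\bibitem{cs} F. Calogero, J. Math. Phys. {\bf 12} (1971) 419; B. Sutherland,
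J. Math. Phys. {\bf 12} (1971) 246; M. A. Olshanetsky and A. M. Perelomov,
Phys. Rep. {\bf 94} (1983) 313.

\bibitem{khare} A. Khare, J. Phys. A {\bf 29} (1996) L45.

\bibitem{gk} P. K. Ghosh and A. Khare, J. Phys. A {\bf 32} (1999) 2129,
solv-int/9808005.

\bibitem{bko} S. Ben Sa\"id, T. Kobayashi and B. \O rsted, Compos. Math.
{\bf 148} (2012) 1265.

\bibitem{flp} M. Feigin, O. Lechtenfeld and A. P. Polychronakos, JHEP {\bf 07}
(2013) 162, arXiv:1305.5841. For the $B_N$-invariant harmonics see also
C. F. Dunkl, arXiv:math/0207122.

\bibitem{hln} T. Hakobyan, O. Lechtenfeld and A. Nersessian, Phys. Rev. D
{\bf 90} (2014) 101701; T. Hakobyan and A. Nersessian, arXiv:1504.00760.

\bibitem{hak} T. Hakobyan, {\it Dynamical symmetries of the Calogero-Coulomb
model}, arXiv:2603.21325.

\bibitem{pw} S. Post and P. Winternitz, J. Phys. A {\bf 43} (2010) 222001;
I. Marquette and S. Post, arXiv:2611.00322.

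\bibitem{ks} P. Kustaanheimo and E. Stiefel, J. Reine Angew. Math. {\bf 218}
(1965) 204; D. Lambert and M. Kibler, J. Phys. A {\bf 21} (1988) 307;
L. G. Mardoyan, arXiv:2411.07733. For $N=9$ see the references in \cite{lav}.

\bibitem{hum} J. E. Humphreys, {\it Reflection Groups and Coxeter Groups},
Cambridge University Press (1990), Ch. 3.

\bibitem{dx} C. F. Dunkl and Y. Xu, {\it Orthogonal Polynomials of Several
Variables}, 2nd ed., Cambridge University Press (2014).

\bibitem{on} B. O'Neill, Michigan Math. J. {\bf 13} (1966) 459.

\bibitem{hur} A. Hurwitz, Nachr. Ges. Wiss. G\"ottingen (1898) 309.

\bibitem{gg} D. Gromoll and K. Grove, J. Differential Geom. {\bf 28} (1988)
143; D. Gromoll and G. Walschap, {\it Metric Foliations and Curvature},
Birkh\"auser (2009); A. Lytchak and B. Wilking, arXiv:1309.7884.

\bibitem{lav} A. Lavrenov, arXiv:1908.03572.

\bibitem{rad} M. Radeschi, Geom. Funct. Anal. {\bf 24} (2014) 1660,
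arXiv:1401.2546.

\bibitem{fkm} D. Ferus, H. Karcher and H. F. M\"unzner, Math. Z. {\bf 177}
(1981) 479.

\end{thebibliography}
\end{document}
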